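\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sv}{\mathsf{s}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sC}{\mathsf{C}}

\title{Multiple equilibria in the spatial logistic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bolker--Pacala model describes an infinite population of identical point individuals in $\R^d$, which disperse offspring, die at a constant rate and compete in pairs. The logistic equation underlying it has at most one positive equilibrium. We prove that the model itself can have arbitrarily many. For all $d\geq 2$ and $n\geq 2$, there are smooth, even, compactly supported dispersal and competition kernels for which it has $n$ mutually singular, translation invariant, sub-Poissonian stationary states with different positive densities. Populations started from suitable Poisson states stay near these densities forever. Both facts hold on an open set of parameters, and hence also with a weak immigration. In the proof, individuals form small clans that turn linear competition into a nonlinear mortality. The resulting macroscopic equation has fronts whose direction of motion depends on their orientation, so that Toom's stability theorem applies.
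\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Verhulst's logistic equation makes a definite prediction about the long run. A population that persists settles at a size fixed by the rates of birth, death and competition, called the carrying capacity, and forgets its initial size. To model a population with several stable sizes, one usually adds cooperation between its members, a second species or a heterogeneous habitat. In this paper we ask whether Verhulst's prediction remains true when nothing is added, and his assumptions are merely imposed on individuals located in space.

The standard model of this kind is due to Bolker and Pacala \cite{BP}, see also \cite{LMD}. The habitat is $X=\R^d$, and a population is a locally finite counting measure $\gamma$ on $X$. Writing $\gamma\cup x=\gamma+\delta_x$ and $\gamma\setminus x=\gamma-\delta_x$, we define its dynamics by the Kolmogorov operator
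\begin{align}\label{L}
(LF)(\gamma)={}&\int_X\Big(b+\sum_{y\in\gamma}a^+(x-y)\Big)[F(\gamma\cup x)-F(\gamma)]\,dx\\
&+\sum_{x\in\gamma}\Big(m+\sum_{y\in\gamma\setminus x}a^-(x-y)\Big)[F(\gamma\setminus x)-F(\gamma)].\nonumber
\end{align}
Here $a^+\geq0$ is the dispersal kernel, $a^-\geq 0$ is the competition kernel, $m$ is the intrinsic mortality and $b$ is the rate of immigration. The Bolker--Pacala model is the case $b=0$. The corresponding mean-field equation is
\begin{equation}\label{kin}
\partial_t\rho=b+a^+*\rho-m\rho-\rho\,(a^-*\rho).
\end{equation}
Whatever the kernels are, it has at most one positive constant solution.

For $a^+=0$, Kozitsky and R\"ockner \cite{KR} constructed the Markov process generated by $L$ and proved its uniqueness within a class of processes with sub-Poissonian marginals. They view this as groundwork for the Bolker--Pacala model, where the aim is to understand how competition regulates an infinite population. The long-time part of that aim is to describe the stationary states. For related lattice models, the nontrivial equilibrium is known to be unique if competition acts only within a site \cite{HW}, or if it is weak and acts mostly within a site \cite{BD}. We are not aware of any earlier example in which \eqref{L} has two nontrivial phases.

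Our result is that uniqueness fails in every dimension $d\geq2$, and that the number of phases is unbounded. Given $n$, we find an open set of parameters, containing Bolker--Pacala models with smooth even kernels of finite range, on which there are at least $n$ extreme translation invariant stationary states. Their densities are approximately in the ratio $1:2:\dots:n$. Thus a single species with purely competitive interaction in a homogeneous habitat need not have a carrying capacity: its long-run density can depend on its initial density.

The article is organized as follows. Section 2 collects the tools. In Section 3 we state Theorems \ref{T1} and \ref{T2}, describe the proof and discuss earlier work. Section 4 deals with a deterministic equation, and Section 5 with two auxiliary models of a finite population. In Section 6 we connect them with \eqref{L}, and in Section 7 we prove the theorems. Two general facts about the process are proved in the Appendix.

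\section{Preliminaries}

We write $\langle f\rangle=\int_Xf\,dx$ and $\gamma(f)=\sum_{x\in\gamma}f(x)$, and set $\Delta_z=z+[-\frac12,\frac12]^d$ for $z\in\Z^d$. Positive constants $C,c$ without indices may change from line to line.

\subsection{Configurations and parameters}

The space $\Gamma$ of locally finite counting measures on $X$ carries the vague topology. A \emph{state} is a probability measure on $\Gamma$, and $\pi_\varkappa$ is the Poisson state with constant intensity $\varkappa$. As in \cite{KR}, a state is \emph{sub-Poissonian} if its factorial moment measures have densities obeying Ruelle's bound $k^{(j)}\leq C^j$, $j\in\N$.

Let $\mathfrak{P}_\ell$ be the set of all $(b,m,a^+,a^-)$ such that $b\geq0$, $m>0$, the kernels $a^\pm\geq0$ are continuous and vanish for $|x|\geq\ell$, and $a^-(0)>0$. We equip it with the supremum distance in all four entries. Let $h_z(x)=c_de^{-|x-z|}$, $z\in\Z^d$, with $c_d>0$ so small that $\sum_zh_z\leq1/3$. Define
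\[
\|\gamma\|=\sup_{z\in\Z^d}(1+|z|)^{-1/3}\gamma(h_z),\qquad\Gamma_*=\{\gamma\in\Gamma:\|\gamma\|<\infty\}.
\]
The sets $\{\|\gamma\|\leq Y\}$ are compact. The following estimate expresses the regulating effect of competition.

\begin{lemma}\label{drift}
Let $K\geq1$, let $b,\langle a^+\rangle,\ell\leq C_*$, and let $a^-(x)\geq1/(C_*K)$ for $|x|\leq1/C_*$. Consider finite sums $h=\sum_js_jg_jh_{z_j}\leq1$ and $\dot h=\sum_js_j\dot g_jh_{z_j}$ with numbers $s_j\geq0$, $g_j\in[0,1]$ and $\dot g_j\leq2\sqrt{g_j}$. Then, with $C$ depending only on $C_*$ and $d$,
\[
\gamma(\dot h)+e^{-\gamma(h)}Le^{\gamma(h)}\leq CK\sum\nolimits_js_j,\qquad\gamma\in\Gamma_*.
\]
\end{lemma}

\begin{proof}
Use $e^h-1\leq2h$ and $1-e^{-h}\geq h/2$. The resulting bound is linear in $(h,\dot h)$, so it suffices to treat one term with $s_j=1$. Divide $X$ into cubes of diameter $1/C_*$. Let $N_k$ be the number of points in the $k$-th cube and $h^{(k)}$ the infimum of $h_{z_j}$ there. The bound is then at most
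\[
C+\sum_kh^{(k)}\Big(C\sqrt{g_j}\,N_k-\frac{g_jN_k^2}{2C_*K}\Big)\leq C+CK\sum_kh^{(k)}.\qedhere
\]
\end{proof}

We use this with time-dependent $g_j$ whose derivatives are $\dot g_j$, which gives exponential supermartingales. The choices $g\equiv1$ and $g(s)=(s-t+1)^2$, $s\in[t-1,t]$, yield
\begin{gather}
\PP_\gamma\Big(\sup_{t\leq T}\gamma_t(h_z)>y\Big)\leq e^{\gamma(h_z)+CKT-y},\label{sup}\\
\E_\gamma e^{\gamma_t(h_z)}\leq e^{CK},\qquad t\geq1.\label{mom}
\end{gather}
These are first obtained for finite $\gamma$, for which $L$ generates a non-explosive jump process. Each element of $\mathfrak{P}_\ell$ satisfies the assumptions with $K=1$ and some $C_*$.

\subsection{The process and its stationary states}

The infinite population is the limit of finite ones. A function on $\Gamma$ is \emph{local} if it depends only on the restriction of $\gamma$ to a compact set.

\begin{proposition}\label{proc}
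Let the parameters lie in $\mathfrak{P}_\ell$ and let $\gamma\in\Gamma_*$. Start the process from the restrictions of $\gamma$ to cubes increasing to $X$. Their laws converge in total variation on each bounded space-time region. The limits form a Markov process on $\Gamma_*$ which commutes with translations, has the jump rates in \eqref{L}, and satisfies \eqref{sup} and \eqref{mom}. If $F$ is bounded, local and continuous, then $\E_\gamma F(\gamma_t)$ is continuous on each set $\{\|\gamma\|\leq Y\}$.
\end{proposition}

By \eqref{sup}, $\|\gamma_t\|$ is locally bounded in $t$. So the jumps of $\gamma_t(h_z)$ are absolutely summable, and Lemma \ref{drift} gives supermartingales for the infinite population too. Let $\mathcal{I}$ be the convex set of translation invariant stationary states. By \eqref{mom}, they solve the stationary Fokker--Planck equation $\mu(LF)=0$ for all bounded local $F$.

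\begin{proposition}\label{stat}
The set $\mathcal{I}$ is weakly compact. For a translation invariant initial state on $\Gamma_*$, the Ces\`aro means of the laws of $\gamma_t$, $t\geq1$, are tight, and their limit points lie in $\mathcal{I}$. Every stationary state is sub-Poissonian.
\end{proposition}

Both propositions are proved in the Appendix.

\subsection{Sparse sets and Toom's theorem}

Our models will depend on a large integer $K$. Elements $(k,z)$ of $\N_0\times\Z^d$ are called \emph{cells} and are identified with $[k,k+1]\times\Delta_z$.

\begin{definition}
Random sets of cells $E_K$ are \emph{sparse} if there are $p_K\to0$ such that $\PP(S\subset E_K)\leq p_K^{|S|}$ for every finite set $S$. A statement about $(t,x)$ holds \emph{typically} if the cells containing a point where it fails form sparse sets.
\end{definition}

\begin{remark}\label{calc}
A union of two sparse families is sparse, since one of the two must contain half of $S$. The $R$-neighborhoods of sparse sets are sparse for each fixed $R$: pass to a subset of $S$ of proportional size whose points are more than $2R$ apart, and sum over the possible positions of the nearby points of $E_K$. Hence a statement holds typically whenever it follows from the validity of finitely many typical statements in a neighborhood of $(t,x)$ of size independent of $K$. We use this without further mention.
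\end{remark}

Toom's theorem \cite{Toom}, see also \cite{Pon,SST}, says that a monotone binary automaton which erodes finite islands is stable under all errors obeying a bound $p^{|S|}$ with small $p$. The errors need not be independent. We need the following case.

\begin{proposition}[Toom]\label{toom}
Let $A_+,A_-\subset\Z^d$ be nonempty finite sets with disjoint convex hulls, and let $E_K$ be sparse. Let $G_K\supset\{0\}\times\Z^d$ be random sets of cells with the following property: $(k+1,z)\in G_K$ whenever $(k+1,z)\notin E_K$ and $G_K$ contains $\{k\}\times(z+A_+)$ or $\{k\}\times(z+A_-)$. Then $\sup_{k,z}\PP((k,z)\notin G_K)\to0$ as $K\to\infty$.
\end{proposition}

Indeed, disjointness of the convex hulls is Toom's erosion criterion for this rule, and $G_K$ dominates the trajectory that follows the rule off $E_K$ and fails on $E_K$.

\section{The Results}

\subsection{The evolution of Poisson states}

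\begin{theorem}\label{T1}
Let $d\geq2$, $n\geq2$ and $\eps\in(0,1/2)$. There exist $\ell,\varkappa_0,\varkappa>0$, a smooth compactly supported probability density $J^+$ and an open set $\mathcal{O}\subset\mathfrak{P}_\ell$ with the following properties.
\begin{itemize}
\item[(a)] $\mathcal{O}$ contains a point with $b=0$ whose kernels $a^\pm$ are smooth, even and positive at the origin.
\item[(b)] For all parameters in $\mathcal{O}$ and each $i=1,\dots,n$, the process with initial state $\pi_{i\varkappa_0}$ satisfies
\begin{equation}\label{main}
\sup_{t\geq1}\E\,\big|\varkappa^{-1}\gamma_t(J^+)-i\big|\leq\eps.
\end{equation}
\end{itemize}
\end{theorem}

In particular, the density of this population lies in $[(i-\eps)\varkappa,(i+\eps)\varkappa]$ at all times $t\geq1$.

\subsection{The stationary states}

\begin{theorem}\label{T2}
For all parameters in $\mathcal{O}$, the set $\mathcal{I}$ has extreme points $\mu_1,\dots,\mu_n$ such that the density of $\mu_i$ lies in $[(i-\eps)\varkappa,(i+\eps)\varkappa]$. They are mutually singular and sub-Poissonian. If $b=0$, they give no mass to the empty configuration.
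\end{theorem}

Since $\mathcal{O}$ is open, the phases coexist on an interval of mortalities, and no symmetry of the kernels is needed. They also coexist for small $b>0$, when the empty configuration is no longer absorbing.

\subsection{The scheme of the proof and comments}

\subsubsection{Concerning the proof}

Each kernel is the sum of a part of very short range and a part of range of order one. The proof has three steps.

\begin{itemize}
\item The short-range parts keep the local descendants of an individual together in a \emph{clan}. A clan has an almost constant mean size, but its lifetime depends nonlinearly on the mortality $\lambda$ imposed on its members. The lifetime can even increase with $\lambda$. This is because a clan occasionally grows a chain of offshoots that brings about its collapse, and a higher mortality tends to break the chain before it is complete (Section 5).

\item The long-range parts found new clans and determine $\lambda$. When there are of the order of $K\gg1$ clans per unit volume, their rescaled density $U$ approximately solves, in place of \eqref{kin}, the equation
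\begin{equation}\label{macro}
\partial_tU=\mathcal{F}[U]:=J^+*U-D(J^-*U)\,U,
\end{equation}
with a prescribed oscillating function $D$. This holds at all times and everywhere off a sparse set of cells (Section 6).

\item Equation \eqref{macro} has stable constant solutions near $1,\dots,n$. This alone would give only metastability, since fluctuations eventually create large droplets of other phases. We choose $J^+\neq J^-$ so that higher densities advance in the directions $\pm e_2$ and lower densities advance in the directions $\pm e_1$ (Section 4). Every droplet is then squeezed from two opposite sides, and Proposition \ref{toom} applies.
\end{itemize}

The parameters are chosen in the following order: $D$, $J^\pm$ and $\ell$; a rational approximation $\wD$ of $D$; three large numbers $M,N,\beta$ describing a clan; and finally $K$.

\subsubsection{Relation to earlier work}

Survival and extinction in versions of the model were studied in \cite{Eth,FM,MP}. Fournier and M\'el\'eard \cite{FM} derived \eqref{kin} and found a Poisson stationary state in the case of detailed balance. Extinction at high mortality was treated in \cite{FKK}, and Kondratiev and Kozitsky \cite{KK} showed that the evolution preserves sub-Poissonian states. The closest results on the number of equilibria are the uniqueness theorems of Hutzenthaler and Wakolbinger \cite{HW}, for interacting diffusions, and of Birkner and Depperschmidt \cite{BD}, in discrete time. The latter authors note that uniqueness is unclear when the logistic map has periodic orbits, a mechanism absent in continuous time. Deterministic nonlocal logistic equations can have spatially periodic steady states \cite{HR}; these play no role here.

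Several ideas are borrowed. That orientation-dependent fronts can make phases coexist on an open set of parameters is known in physics, see \cite{BG,LGE}. The integral conditions in Section 4 are the usual area rules for nonlocal bistable fronts \cite{EM,BFRW}. Block comparisons go back to \cite{BrD}, and Maillard and Penington \cite{MP} combined a contour argument with density bounds uniform in the initial state. Logistic colonies that equilibrate between rare invasions appear in \cite{CL}, and Lemma \ref{aver} is an instance of classical averaging, cf. \cite{Kurtz}. A population benefiting from higher mortality is known in ecology as the hydra effect \cite{Ab}. The new ingredients are the construction of clans from a single type of individual with even kernels, and their combination with the two opposite area rules.

\subsubsection{Limitations}

Our kernels are anisotropic and involve several scales. The theorems say nothing about $d=1$ or about radially symmetric kernels, such as Gaussian ones. Nor do we classify all stationary states for parameters in $\mathcal{O}$.

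\section{The Macroscopic Equation}

\subsection{Fronts}

Fix $n$. For small $\eta\in(0,\eps/5)$, set
\[
D(v)=1+\eta\,\frac{\sin2\pi v}{v}+\eta^3\quad(0\leq v\leq n+\tfrac14),\qquad D(v)=D(n+\tfrac14)\quad(v\geq n+\tfrac14).
\]
Both $D-1$ and $D'$ are $O(\eta)$. Hence, for small $\eta$, the following holds.
\begin{itemize}
\item[(D1)] $\frac12\leq D\leq2$, and $v\mapsto v/2-uD(v)$ is increasing and $1$-Lipschitz for each $u\in[0,n+2]$.
\item[(D2)] The functions $v/D(v)$ and $\psi(v):=v(2D(v)-1)$ have derivatives in $[\frac12,2]$, and $(1+v)^3/D(v)$ is increasing.
\item[(D3)] With $c_0=\eta/(n+1)$, we have $(y+v)/2-yD(v)\leq-c_0y$ whenever $y\geq n+1$ and $0\leq v\leq y$.
\end{itemize}
For (D3), note that $D(v)\geq1+c_0$ if $v\geq n+\frac14$, and that $(y+v)/2\leq y-3y/(8n+8)$ otherwise.

\begin{lemma}\label{fronts}
If $\eta$ is small enough, there exist $\delta,w>0$ and smooth, even, compactly supported probability densities $J^-,J$, positive at the origin, for which the following is true with $J^+=(J^-+J)/2$. For each $i=1,\dots,n$, there are monotone Lipschitz functions $\underline B,\overline B:\R\to[0,n+2]$ such that:
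\begin{itemize}
\item[(a)] on $(-\infty,0]$, $\underline B=0$ and $\overline B=n+2$;
\item[(b)] on $[w,\infty)$, they equal constants $\underline u\in[i-\eta,i)$ and $\overline u\in(i,i+\eta]$, respectively;
\item[(c)] $\mathcal{F}[\underline B(x_2)]\geq\delta$ where $\underline B(x_2)>0$, and $\mathcal{F}[\overline B(x_1)]\leq-\delta$ where $\overline B(x_1)<n+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta_1,\zeta_2$ be independent with density $j(y)=\frac12e^{-|y|}$. It suffices to prove the lemma with $J^-$ and $J$ replaced by the laws of $(0,\zeta_2,0,\dots)$ and $(\zeta_1,\zeta_2,0,\dots)$. Indeed, these are weak limits of admissible densities, and convolutions with bounded Lipschitz functions then converge uniformly. We use the identity $j*(V-V'')=V$ for bounded $V$, with $V''$ taken in the sense of distributions. Set
\[
f_1(v)=v(1-D(v)),\qquad f_2(v)=\frac v{D(v)}-v=f_1(v)+\frac{v(1-D(v))^2}{D(v)}.
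\]
On $[0,n+\frac14]$ we have $f_1(v)=-\eta\sin2\pi v-\eta^3v$.

\emph{The lower profile.} Let $v_0=i-\eta$. On $[i-\frac14,v_0]$ we have $f_2\geq f_1>0$. For $0\leq s\leq i-\frac14$,
\[
\int_s^{v_0}f_1\geq\frac\eta{2\pi}(\cos2\pi\eta-1)-\eta^3n^2\geq-C\eta^3,\qquad\int_s^{v_0}(f_2-f_1)\geq c\eta^2.
\]
Hence, for small $\eta$ and then small $\delta'>0$, we have $f_2(v_0)>\delta'$ and $\int_s^{v_0}(f_2-\delta')>0$ for all $s\in[0,v_0)$. The equation $\frac12(V')^2=\int_V^{v_0}(f_2-\delta')$ therefore has a solution that increases from $V(0)=0$ to $v_0$ on a bounded interval and arrives with zero slope. On this interval $V''=\delta'-f_2(V)$. Extend $V$ by constants, and put
\[
\underline B=\max\{0,\ V/D(V)-\delta'\}.
\]
The corner of $V$ at $0$ is convex, so $V-V''\leq\underline B$ on $\R$. Thus $v:=j*\underline B\geq V$. Both $J^+$ and $J^-$ act on functions of $x_2$ as $j$. By (D2), wherever $\underline B>0$,
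\[
\mathcal{F}[\underline B]=D(v)\big(v/D(v)-\underline B\big)\geq\delta'/2.
\]
Finally, $\underline u=v_0+f_2(v_0)-\delta'\in[i-\eta,i)$, because $f_2(v_0)=O(\eta^2)$.

\emph{The upper profile.} On functions of $x_1$ we have $\mathcal{F}[B]=\frac12(j*B-\psi(B))$. Put $f(s)=s-\psi^{-1}(s)$, so that $f(\psi(v))=-2f_1(v)$. This is positive for $v\in[i,i+\frac14]$. For $v\geq i+\frac14$,
\[
\int_{\psi(i)}^{\psi(v)}f=-2\int_i^vf_1+2f_1(v)^2-2f_1(i)^2\geq\eta^3(v^2-i^2)-2\eta^6n^2>0.
\]
As before, for small $\delta'$ there is a solution of $V''=f(V)-\delta'$ that decreases from $V(0)=\psi(n+2)$ to $\psi(i)$ on a bounded interval and arrives with zero slope. Extend it by constants, and put
\[
\overline B=\min\{n+2,\ \psi^{-1}(V)+\delta'\}.
\]
Now the corner is concave, $\psi(n+2)\geq n+2$, and $\psi(i)\geq i+\delta'=\overline u$. Hence $V-V''\geq\overline B$ and $j*\overline B\leq V$. Where $\overline B<n+2$, we have $\psi(\overline B)\geq V+\delta'/2$, and so $\mathcal{F}[\overline B]\leq-\delta'/4$.
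\end{proof}

From now on $\eta$ and $J^\pm$ are fixed, and $\ell\geq1$ is such that $J^\pm(x)=0$ for $|x|\geq\ell$.

\subsection{A local comparison}

\begin{lemma}\label{comp}
There exist $\delta_1\in(0,\eta]$, an integer $T_0\geq1$ and a cube $\Lambda=[-L_0,L_0]^d$, $L_0\in\N$, with the following property. Let $U:[0,T_0]\times\Lambda\to[0,n+1]$ be continuous, and Lipschitz in $t$. Assume that $|\partial_tU-\mathcal{F}[U]|\leq\delta_1$ for almost all $t$, at each $x$ at distance at least $\ell$ from $\partial\Lambda$. Then, for each $i$:
\begin{itemize}
\item[(a)] if $U(0,\cdot)\geq\underline u-\delta_1$ on $\Lambda\cap\{x_2\geq1\}$ or on $\Lambda\cap\{x_2\leq-1\}$, then $U(T_0,\cdot)\geq\underline u-\delta_1$ on $\Delta_0$;
\item[(b)] if $U(0,\cdot)\leq\overline u+\delta_1$ on $\Lambda\cap\{x_1\geq1\}$ or on $\Lambda\cap\{x_1\leq-1\}$, then $U(T_0,\cdot)\leq\overline u+\delta_1$ on $\Delta_0$;
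\item[(c)] if $\underline u-\delta_1\leq U(0,\cdot)\leq\overline u+\delta_1$ on $\Lambda$, then $|U-i|\leq3\eta$ on $[0,T_0]\times\Delta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_1=4e^\ell$. Choose $c_2,\delta_1>0$ so that $c_2\,\mathrm{Lip}(B)+(c_1+2)\delta_1<\delta$ for all profiles $B$ of Lemma \ref{fronts}, and take $T_0\geq(w+2)/c_2$. Set
\[
\zeta(t,x)=\delta_1\big(e^{-t}+\tfrac12e^{c_1(t-T_0)+|x|-d}\big),
\]
and take $L_0$ so large that $\zeta>n+2$ within distance $\ell$ of $\partial\Lambda$.

Let $B(t,x)=\underline B(x_2+c_2t+y_0)$. We claim that the inequality $U>B-\zeta$ persists if it holds at $t=0$. Otherwise there is a first time $t>0$ at which equality holds at some $x$. Then $B(t,x)\geq\zeta(t,x)>0$, so $x$ is at distance at least $\ell$ from $\partial\Lambda$. Within distance $\ell$ of $x$ we have $U\geq B-e^\ell\zeta(t,x)$. Write
\[
\mathcal{F}[U]=\tfrac12J*U+\big(\tfrac12v-D(v)U\big),\qquad v=J^-*U.
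\]
By (D1), $\mathcal{F}[U]\geq\mathcal{F}[B]-c_1\zeta\geq\delta-c_1\zeta$ at $(t,x)$. Also $\partial_t\zeta\geq c_1\zeta-(c_1+1)\delta_1$. By continuity, $\partial_t(U-B+\zeta)>0$ at $x$ for almost all times slightly less than $t$. This is a contradiction.

Taking $y_0=-1$ gives the first case of (a), since $B(T_0,\cdot)=\underline u$ and $\zeta(T_0,\cdot)\leq\delta_1$ on $\Delta_0$. The second case follows by the reflection $x\mapsto-x$. Taking $y_0=w+1$ gives the lower bound in (c). The upper bounds follow in the same way from $U<\overline B(x_1+c_2t+y_0)+\zeta$; at a point of equality, $\overline B<n+2$.
\end{proof}

\subsection{A rational approximation}

Put $\eps_0=\min\{c_0/8,\ \delta_1/(4n+4)\}$. The function equal to $\lambda^3/D(\lambda-1)$ on $[1,n+3]$ and constant afterwards is positive, continuous and nondecreasing. It is a uniform limit of finite sums of small upward steps, some of them placed at $\lambda=\frac12$. Replace a step of height $w_j$ at $\theta_j$ by $w_j/(1+(\theta_j/\lambda)^{p+1})$, with a large integer $p\geq2$. We obtain finitely many $w_j,\theta_j>0$ such that the function $\wD$ defined by
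\begin{equation}\label{wD}
\frac1{\wD(\lambda-1)}=\frac1{\lambda^3}\sum_j\frac{w_j}{1+(\theta_j/\lambda)^{p+1}},\qquad\lambda\geq1,
\end{equation}
satisfies
\begin{equation}\label{wD2}
\wD\geq(1-\eps_0)D\geq\tfrac13\ \text{ on }[0,\infty),\qquad\wD\leq(1+\eps_0)D\ \text{ on }[0,n+2].
\end{equation}
These $w_j$, $\theta_j$ and $p$ are fixed from now on.

\section{Auxiliary Models}

An \emph{environment} is a locally bounded measurable function $\lambda(t)\geq1$. In this section we construct a finite logistic population on $\Z$ that dies out at a rate close to $\wD(\lambda(t)-1)$.

\subsection{The hard-core chain}

For each $j$ in \eqref{wD}, take a complete multipartite graph with parts
\[
\{\sq_1\}\cup\sY_1,\quad\{\sq_2\}\cup\sY_2,\quad\{\sq_3\},\quad\{\sv_1\},\ \dots,\ \{\sv_p\},\qquad|\sY_1|=|\sY_2|=L_j.
\]
Give the weight $M_j$ to the edges of the triangle $Q_j=\{\sq_1,\sq_2,\sq_3\}$. Give the weight $\epsilon_j=M_j/L_j$ to the edges $\sq_3\sv_1,\sv_1\sv_2,\dots,\sv_{p-1}\sv_p$ and to those joining $\sv_p$ with $\sY_1\cup\sY_2$. All other edges have weight zero. The numbers $M_j$ and $L_j$ are specified in \eqref{Mj} below. Let $\mathbb{G}$ be the disjoint union of these graphs.

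Identify the vertices of $\mathbb{G}$ with distinct powers of $10$. Let $\sC=-\sC$ be the set of differences $u-v$ of adjacent vertices. Let $r(u-v)$ be the weight of the edge $uv$, and $r=0$ off $\sC$. A nonempty set $\sigma\subset\Z$ is a \emph{clique} if all differences of its distinct points lie in $\sC$. In the \emph{hard-core chain}, each point of a clique $\sigma$ dies at rate $\lambda(t)$, and a point $l\notin\sigma$ is added at rate $\sum_{l'\in\sigma}r(l-l')$ provided $\sigma\cup\{l\}$ is a clique. The empty set is absorbing.

\begin{lemma}\label{cliq}
Up to translations and reflections, each clique with at least two points is the vertex set of a unique complete subgraph of $\mathbb{G}$. In these terms, a vertex $v$ adjacent to all of $\sigma$ is added at rate $\sum_{u\in\sigma}r(v-u)$ if $|\sigma|\geq3$, and at twice this rate if $|\sigma|=2$. From the one-point clique, denoted by $*$, each edge $uv$ is entered at rate $2r(u-v)$.
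\end{lemma}

\begin{proof}
A signed sum of three elements of $\sC$ has coefficients of modulus at most $3$ at the powers of $10$. So it vanishes only if all these coefficients vanish. Hence the difference of distinct $u-v,u'-v'\in\sC$ can lie in $\sC$ only if $u=u'$ or $v=v'$. Pairs $(u,v)$ any two of which agree in a coordinate all agree in the same coordinate. A clique $\sigma\ni0$ thus has the form $\pm(\sigma'-v)$, where $\sigma'\ni v$ spans a complete subgraph. If $|\sigma|\geq3$, the sign and $v$ are determined by $\sigma$, and are the same for all larger cliques. For $\sigma=\{u,v\}$, a common neighbor $v'$ gives exactly two extensions, by $v'$ and by $u+v-v'$, and they have equal rates. The last claim is clear.
\end{proof}

A clique has at most $\omega:=p+3$ points. We also identify the vertices within each $\sY_k$. This gives a Markov chain whose finite state space does not depend on $M_j$ and $L_j$. In the $j$-th component, its rates are combinations of $\lambda$, $\epsilon_j$ and $M_j$ with nonnegative integer coefficients depending only on $p$. Births at rate $\epsilon_j$ are called \emph{slow}, and births at rate $M_j$ \emph{fast}. The fast ones are those of a $\sq$ by another $\sq$, and those of a vertex of $\sY_k$ by $\sv_p$.

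Stop the embedded jump chain in this component on $\{Q_j,*\}$, and put $x=\epsilon_j/\lambda$, $y=\lambda/M_j$. Its transition probabilities are analytic in $(x,y)$ near $(0,0)$: divide the rates by $M_j$ in states where a fast birth is possible, and by $\lambda$ elsewhere. At $(0,0)$ it is absorbed almost surely, because the $\sv$'s can die out, then the vertices of the $\sY_k$, and only $\sq$'s remain. Therefore its absorption probabilities are analytic near $(0,0)$, and its mean number of steps is bounded there. Let $P(x,y)$ be the probability of reaching $*$ before $Q_j$ from $Q_j\cup\{\sv_1\}$. We claim that
\begin{equation}\label{Pxy}
P(x,y)=c_px^{p-1}+O(x^p+y),\qquad c_p>0.
\end{equation}
Indeed, let $y=0$. Until $\sv_p$ is born, every dead $\sq$ is restored at once. So reaching $*$ takes at least $p-1$ slow births, and $P(x,0)=O(x^{p-1})$. On the other hand, the following path has probability of order $x^{p-1}$. First $\sv_2,\dots,\sv_p$ are born. Then, for $k=1,2$ in turn, $\sq_k$ dies and is replaced by a vertex of $\sY_k$. Finally $\sq_3$, all the $\sv$'s, and one of the two remaining points die. This proves \eqref{Pxy}.

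For a large number $M$, we now choose $M_j$ and integers $L_j$ so that
\begin{equation}\label{Mj}
M_j=\tfrac12M\sqrt{w_j},\qquad M_j\epsilon_j^p\to\frac{3\theta_j^{p+1}}{2c_p}\quad(M\to\infty).
\end{equation}

\begin{lemma}\label{life}
Let $\lambda$ be constant and $M\to\infty$. From any clique, the mean time to reach $*$ is $O(M)$, and the mean time to extinction is $(1+o(1))M^2/\wD(\lambda-1)$. This is uniform for $\lambda$ in compact subsets of $[1,\infty)$.
\end{lemma}

\begin{proof}
Let $t(\sigma)$ be the mean time to reach $*$. From $Q_j$ the chain jumps at rate $3\lambda$ to an edge of $Q_j$, and at rate $\epsilon_j$ to $Q_j\cup\{\sv_1\}$. From an edge of $Q_j$ it returns at rate $4M_j$, goes to $*$ at rate $2\lambda$, and makes other jumps at rate $O(\epsilon_j)$. So the time spent in excursions from $Q_j$ is $o(1)$ per unit of time spent in $Q_j$. By \eqref{Pxy} and \eqref{Mj}, excursions that end in $*$ start at the rate
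\[
3\lambda\,\frac{\lambda}{2M_j}+c_p\epsilon_j^p\lambda^{1-p}+o(1/M)=\frac{3\lambda^2}{2M_j}\Big(1+(\theta_j/\lambda)^{p+1}+o(1)\Big).
\]
Thus $t(Q_j)$ is asymptotic to the reciprocal of this rate. It follows that $t(\sigma)=O(M)$ for all $\sigma$, and that $t(\sigma)\sim t(Q_j)$ for the edges of $Q_j$.

These three edges are entered from $*$ at total rate $6M_j$. The edges joining $\sv_p$ with $\sY_k$ are entered at rate $O(M)$. They have $t(\sigma)=o(M)$, because reaching $Q_j$ before $*$ from there requires a slow birth. All other edges are entered at rate $o(1)$. By the first-step equation, the mean lifetime $h$ from $*$ satisfies
\[
\lambda h=1+\sum_\sigma\mathrm{rate}(*\to\sigma)\,t(\sigma)\sim\sum_j6M_j\,t(Q_j)\sim\frac1{\lambda^2}\sum_j\frac{4M_j^2}{1+(\theta_j/\lambda)^{p+1}}.
\]
The mean lifetime from $\sigma$ is $t(\sigma)+h$. It remains to use \eqref{wD}.
\end{proof}

From now on, $\sigma_t$ denotes the hard-core chain \emph{with all rates multiplied by $M^2$}. Let $S_\sigma(s,t;\lambda)$ be the probability that $\sigma_t\neq\varnothing$, given $\sigma_s=\sigma$, in the environment $\lambda$.

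\begin{lemma}\label{chain}
There is $C_0$ such that the following holds for all large $M$ and all cliques $\sigma$.
\begin{itemize}
\item[(a)] $S_\sigma(s,t;\lambda)\leq1/4$ whenever $\int_s^t\lambda\geq C_0$.
\end{itemize}
Moreover, for fixed $Y$, uniformly in $\lambda\leq Y$ as $M\to\infty$:
\begin{itemize}
\item[(b)] $\PP(|\sigma_t|\notin\{0,3\})=o(1)$ for $t-s\geq1/M$;
\item[(c)] if $\lambda_0,\theta\in[1,Y]$ and $\lambda_0/\theta\leq\lambda\leq\theta\lambda_0$ on $[s,t]$, then
\[
\theta^{-C_0}I-o(1)\leq1-S_\sigma(s,t;\lambda)\leq\theta^{C_0}I+o(1),\quad I:=\wD(\lambda_0-1)\int_s^tS_\sigma(s,t';\lambda)\,dt'.
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (b) we undo the factor $M^2$.

(a) Change time so that the death rate is $1$; this only lowers the birth rates. From any state, the chain reaches $*$ or a subset of some $Q_j$ within one unit of time with probability at least $c$. For this it suffices that no slow birth occurs, that all $\sv$'s die in the first half of the unit, and that the at most two vertices of the $\sY_k$ then present die in the second half. From such a subset or from $*$, the chain dies out through consecutive deaths within three more units with probability at least $c/M^2$. This gives (a).

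(b) From $*$, the next two jumps lead to some $Q_j$ with probability at least $c$. So, within time $a$, the chain dies or reaches some $Q_j$ with probability at least $1-Ce^{-ca}$. Started from $Q_j$, it makes up to time $a$ only excursions of mean length $O(1/M)$ to edges of $Q_j$, except with probability $O(a\epsilon_j+a/M)$. Apply this to the last $a$ units of time before $t$. Let $M\to\infty$ and then $a\to\infty$.

(c) Let $\mathcal{Q}(\lambda)$ be the generator, which is affine in $\lambda$. Assign to each state one of the death rates $\lambda_0/\theta$ and $\theta\lambda_0$, and let $h(\sigma)$ be the mean lifetime of the resulting homogeneous chain. Let $h^+$ correspond to an assignment that maximizes $\sum_\sigma h(\sigma)$. Then $\mathcal{Q}(\lambda)h^+\leq-1$ on cliques for both extreme values of $\lambda$, since otherwise changing the assignment at one state would increase $h^+$. So this holds for all intermediate values too. A minimizing assignment likewise gives $\mathcal{Q}(\lambda)h^-\geq-1$.

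Mean hitting times of a finite chain are ratios of polynomials in the rates, with nonnegative coefficients and degrees at most the number of states \cite[Chapt. 6, Lemma 3.4]{FW}. Multiplying the rates by factors in $[1/\theta,\theta]$ therefore changes them by at most a factor $\theta^{C_0}$, with $C_0$ independent of $M$. By Lemma \ref{life}, $h^\pm(\sigma)=h^\pm(*)+O(1/M)$, and $h^\pm(*)\wD(\lambda_0-1)$ lies between $\theta^{-C_0}-o(1)$ and $\theta^{C_0}+o(1)$. Dynkin's formula gives
\[
h^-(*)(1-S_\sigma)-O(1/M)\leq\int_s^tS_\sigma\,dt'\leq h^+(*)(1-S_\sigma)+O(1/M),
\]
which proves (c).
\end{proof}

\subsection{Clans}

We now realize the hard-core chain by a logistic population. Its points become colonies of about $N$ individuals. For $N\geq1$, let
\[
\pi(k)=\frac{N^k}{k!\,(e^N-1)}\quad(k\geq1),\qquad\bar N=\sum_kk\pi(k),\qquad\chi=\frac{M^2}{\pi(1)}\geq1.
\]
Let $R=\max\sC$. For $\beta,A>0$, define even kernels on $\Z$ by
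\begin{equation}\label{alpha}
\alpha^+(l)=\begin{cases}\beta,&l=0,\\M^2r(l)/\bar N,&l\neq0,\end{cases}\qquad
\alpha^-(l)=\begin{cases}\beta/N,&l=0,\\A,&l\notin\sC,\ 0<|l|\leq2R+1,\\0,&\text{otherwise}.\end{cases}
\end{equation}
We always take $\beta\geq\beta_0:=\sum_{l\neq0}\alpha^+(l)$. The \emph{$A$-clan} is a finite population on $\Z$. An individual at $l$ produces offspring at $l'$ at rate $\alpha^+(l'-l)$. It dies at rate $\chi\lambda(t)$ plus the sum of $\alpha^-(l-l')$ over the other individuals. On-site births and competition alone give a birth-and-death chain on $\N$ with rates $\beta k$ and $\beta k(k-1)/N$, whose stationary law is $\pi$.

Suppose the occupied sites form a clique, and a newborn at $l$ violates this. Call the individuals at the sites $l'\neq l$ with $l-l'\notin\sC$ its \emph{opponents}; its parent is not among them. If there are $k$ opponents, the $A$-terms kill the newborn at rate $Ak$, and one of the opponents at the same rate. We thus define the \emph{ideal clan} $\xi_t$, corresponding to $A=\infty$, by settling each such conflict instantly. By repeated tosses of a fair coin, either the newborn or a uniformly chosen opponent dies, until the newborn is dead or no opponent is left. The support of $\xi_t$ is always a clique or empty. Put
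\[
Z(s,t;\lambda)=\E|\xi_t|/(3\bar N),
\]
where $|\xi_t|$ is the size of the ideal clan started from one individual at time $s$.

\begin{lemma}\label{tail}
For the ideal clan started from one individual, $\E|\xi_t|^2\leq(7\omega N)^2$. Moreover, there is $C_1=C_1(M,N)$, independent of $\beta$, such that in every environment
\[
Z(s,t;\lambda)\leq C_1\exp\Big(-\frac1{C_1}\int_s^t\lambda\Big).
\]
\end{lemma}

\begin{proof}
A clan of size $k$ has birth rate at most $2\beta k$ and on-site competition rate at least $(\beta/N)(k^2/\omega-k)$. So $y=\E|\xi_t|^2$ satisfies $y'\leq7\beta y-\beta y^{3/2}/(\omega N)-\lambda y$. Hence, for any initial state,
\begin{equation}\label{sec}
y(t)\leq\max\Big\{(7\omega N)^2,\ y(s)\exp\Big(-\int_s^t\lambda\Big)\Big\}.
\end{equation}

Consider an interval on which $\int\lambda=1$; its length is at most $1$. We claim that a clan of size at most $k_0:=14\omega N$ dies in this interval with probability at least some $q>0$ independent of $\beta$.

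First suppress the births to other sites. The clan is then dominated by at most $k_0$ independent one-site chains, each started from one individual. Each of these is dominated by a chain without $\lambda$-deaths, which is independent of the clocks of those deaths. By monotonicity, the latter chain is at $1$ with probability at least $\pi(1)$ at all times. If it is at $1$ when the $\lambda$-clock of the first living individual rings, the dominated chain is dead. So the clan dies with probability at least $q'=(\pi(1)/2)^{k_0}$.

Requiring that no birth to another site occurs weights the paths by $\exp(-\beta_0\int|\xi_t|dt)$. By Jensen's inequality and \eqref{sec}, the claim holds with $q=q'e^{-\beta_0k_0/q'}$.

Now let $H(\xi)=\mathbf{1}_{\xi\neq\varnothing}+q|\xi|^2/(2k_0^2)$. Over one interval, the mean of $H$ is multiplied by at most $1-q/2$ if $|\xi|\leq k_0$. If $|\xi|>k_0$, then by \eqref{sec} it is multiplied by at most $(1+q/4)/(1+q/2)$. Thus the survival probability decays exponentially in $\int\lambda$, and the Cauchy--Schwarz inequality completes the proof.
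\end{proof}

\begin{lemma}\label{aver}
There is a chain $\bar\sigma_t$, obtained from $\sigma_t$ by adding jumps between cliques at total rate at most $C(M)e^{-N/2}$, with the following property. Let $M,N,Y,T$ be fixed and $\bar\sigma_s=*$. As $\beta\to\infty$,
\[
Z(s,t;\lambda)-\tfrac13\E|\bar\sigma_t|\to0,\qquad\text{uniformly in }\lambda\leq Y\text{ and }\beta^{-1/2}\leq t-s\leq T.
\]
\end{lemma}

\begin{proof}
We work modulo translations. Write the generator of the ideal clan as $\beta\mathcal{A}+\mathcal{G}_t$, where $\beta\mathcal{A}$ comprises on-site births and competition. The total jump rate of $\mathcal{G}_t$ is at most $C|\xi|$. Let $P_{s,t}$ be the transition kernel. Call the set of states with support $\sigma$ a \emph{fiber}, and let $\pi^\sigma$ be the product of the laws $\pi$ on it. Then $\pi^\sigma\mathcal{A}=0$.

Let $\bar\sigma_t$ jump from $\sigma$ to $\sigma'$ at the rate which $\pi^\sigma\mathcal{G}_t$ assigns to the fiber of $\sigma'$. A site is vacated by a $\lambda$-death at rate $\chi\lambda\pi(1)=M^2\lambda$. An admissible site $l$ is filled at rate $\bar N\sum_{l'\in\sigma}\alpha^+(l-l')=M^2\sum_{l'\in\sigma}r(l-l')$. A conflict changes the support only if the newborn kills a whole colony. The size of that colony is independent of the size of the parent's colony, so this has probability at most $\omega\sum_k2^{-k}\pi(k)\leq\omega e^{-N/2}$. Thus $\bar\sigma_t$ has the stated form.

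Start from a fixed state $\xi$. During a time $\beta^{-1/2}$, no $\mathcal{G}$-jump occurs with probability tending to $1$, while $\mathcal{A}$ runs for a time $\beta^{1/2}$. So the law approaches $\pi^{\mathrm{supp}\,\xi}$ in total variation. Call a finite signed measure \emph{balanced} if it has zero mass on each fiber. By dominated convergence, $\|\nu P_{u,t}\|\to0$ for each fixed balanced $\nu$, uniformly in $\lambda\leq Y$ and $t-u\geq\beta^{-1/2}$.

Let $\bar p_t=\sum_\sigma\PP(\bar\sigma_t=\sigma)\pi^\sigma$. By the definition of $\bar\sigma_t$, the measure $\nu_u=\bar p_u\mathcal{G}_u-\partial_u\bar p_u$ is a combination of finitely many fixed balanced measures with bounded coefficients. By Duhamel's formula,
\[
\bar p_sP_{s,t}-\bar p_t=\int_s^t\nu_uP_{u,t}\,du\to0.
\]
The difference between $\bar p_s$ and the true initial law is balanced too. So the law of $\xi_t$ approaches $\bar p_t$ in total variation. The means converge by the second moment bound in Lemma \ref{tail}.
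\end{proof}

For a nonincreasing function $g\geq0$ on $[0,\infty)$, put $[g]=\sum_{k\geq0}(k+1)g(k)$.

\begin{proposition}\label{clan}
There is a constant $C_2$, and for each large $M$ a number $N=N(M)$, with the following property. For every $Y$, all sufficiently large $\beta$ and all environments $\lambda\leq Y$:
\begin{itemize}
\item[(a)] $Z(s,t;\lambda)\leq C_2e^{-\tau/C_2}+g_M(\tau)$, where $\tau=\int_s^t\lambda$ and $g_M$ is nonincreasing with $[g_M]\leq1/M$;
\item[(b)] $|Z(s,t;\lambda)-\frac13\E|\sigma_t||\leq1/M$ for $1/M\leq t-s\leq M$, where $\sigma_s=*$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M\geq C_0+1$. Choose $N$ so that an additional jump of $\bar\sigma_t$ occurs within time $M$ with probability at most $1/(\omega M)\leq1/4$. Then (b) follows from Lemma \ref{aver}. By Lemma \ref{chain}(a), $\E|\bar\sigma_t|\leq\omega2^{-\lfloor\tau/C_0\rfloor}$ in every environment. Take $g_M(\tau)=\min\{\epsilon,C_1e^{-\tau/C_1}\}$, with $\epsilon$ so small that $[g_M]\leq1/M$. Where the second term is the smaller one, (a) follows from Lemma \ref{tail}. Elsewhere $t-s$ is bounded, and (a) follows from Lemma \ref{aver}, or from $Z\leq3\omega$ if $t-s<\beta^{-1/2}$.
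\end{proof}

\section{From the Population to the Macroscopic Equation}

\subsection{The kernels}

In subsections 6.1--6.3, the numbers $M$, $N=N(M)$ and $\beta$ are fixed, and $K\to\infty$. Constants may depend on the former three, but not on $K$. We put $A=\log K$ in \eqref{alpha}, and
\[
\varkappa_0=K,\qquad\varkappa=3\bar NK.
\]
Let $\varphi^+$ be a smooth even probability density supported in the unit ball. Let $\varphi^-\geq0$ be smooth, even and supported in $\{|x|\leq2R+2\}$, with
\[
\varphi^-(x)=\alpha^-(l)\ \text{ if }|x-le_1|\leq\tfrac14,\ l\in\Z,\qquad\varphi^-(x)=A\ \text{ if }R+\tfrac12\leq|x|\leq2R+1.
\]
The \emph{reference parameters} are $b=0$, $m=\chi$ and
\begin{equation}\label{ker}
\begin{aligned}
a^+&=\frac{J^+}{3\bar N}+a^+_{\rm loc},&a^+_{\rm loc}(x)&=\sum_{l\in\Z}\alpha^+(l)K^{7d}\varphi^+\big(K^7(x-lK^{-6}e_1)\big),\\
a^-&=\frac{\chi J^-}{\varkappa}+a^-_{\rm loc},&a^-_{\rm loc}(x)&=\varphi^-(K^6x).
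\end{aligned}
\end{equation}
Let $\mathcal{O}_K$ be the open ball of radius $K^{-3}$ about them in $\mathfrak{P}_\ell$. For each $K$, we take \emph{arbitrary} parameters in $\mathcal{O}_K$ and start the process from $\pi_{iK}$, where $i\leq n$ is fixed. Define
\[
\varrho^\pm(t,x)=\varkappa^{-1}\sum_{y\in\gamma_t}J^\pm(x-y).
\]

Split the actual dispersal kernel into its minimum with $a^+_{\rm loc}$ and the rest. Births due to the first part are called \emph{local}. All other newborns, immigrants included, are called \emph{founders}, and so are the initial individuals. For the reference parameters, founders appear with intensity $K\varrho^+$, and an individual at $x$ dies at rate
\begin{equation}\label{death}
\chi\big(1+\varrho^-(t,x)\big)+\sum_{y\in\gamma_t\setminus x}a^-_{\rm loc}(x-y)+O(1/K).
\end{equation}

\subsection{Two a priori estimates}

\begin{lemma}\label{crude}
There is $C_3$ such that the cells $(k,z)$ with $\sup_{t\in[k,k+1]}\gamma_t(h_z)>C_3K$ are sparse.
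\end{lemma}

\begin{proof}
Lemma \ref{drift} applies with $C_*$ independent of $K$. For each cell $(k,z)$ in a finite set $S$, consider
\[
\min\{1,(t-k+1)^2\}\,\gamma_t(h_z)-CK\big(t-(k-1)_+\big),\qquad t\geq(k-1)_+,
\]
set equal to zero at earlier times. Stop it at the first $t\in[k,k+1]$ with $\gamma_t(h_z)>C_3K$, or else at $k+1$. For each $z$, at most three of these processes are running at any time. So, by Lemma \ref{drift}, the exponential of their sum is a supermartingale. Since $\gamma_0$ is Poisson, its initial mean is at most $e^{CK|S|}$. If all cells of $S$ are exceptional, its final value is at least $e^{(C_3-2C)K|S|}$. Take $C_3=3C+1$.
\end{proof}

The next lemma shows that local births alone cannot sustain a population, whatever its spatial arrangement. It disposes of the individuals that are not organized in regular clans.

\begin{lemma}\label{lyap}
For large $K$, there is a function $V$ on finite configurations with the following properties, where $c_3>0$ is independent of $K$. First, $c_3|\gamma|\leq V(\gamma)\leq|\gamma|$ and $V(\gamma\cup x)\leq V(\gamma)+1$. Second, let $L'$ describe reproduction with the kernel $a^+_{\rm loc}$ and deaths at rates at least $\chi+\sum_{y\in\gamma\setminus x}a^-_{\rm loc}(x-y)$. Then
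\[
L'e^{\theta V}\leq-c_3\theta Ve^{\theta V},\qquad0<\theta\leq1.
\]
\end{lemma}

\begin{proof}
Measure lengths in units of $K^{-6}$. Each individual has local offspring at rate $B=\beta+\beta_0$, at distance at most $R+\frac12$. A set of diameter at most $2R+1$ is covered by $C$ sets of diameter $\frac14$. So, if it contains $k$ individuals, their total death rate is at least
\[
d_k=\chi k+(\beta/N)\,k\,(k/C-1)_+.
\]
Define $\iota_1=1$ and $\iota_{k+1}=\iota_k\min\{1,d_k/(8Bk)\}$. This sequence is eventually equal to some $\iota>0$. Let $V(\gamma)$ be the minimum of $\sum_P(\iota_1+\dots+\iota_{|P|})$ over all partitions of $\gamma$ into parts $P$ of diameter at most $2R+1$. The first assertion is clear.

Fix an optimal partition and a part with $k$ points. A death in it lowers $V$ by at least $\iota_k$. We use $e^u-1\leq2u$ and $1-e^{-u}\geq u/2$ on $[0,1]$.

If the part has diameter at most $R+\frac12$, an offspring can be added to it, which raises $V$ by at most $\iota_{k+1}$. The part then contributes to $e^{-\theta V}L'e^{\theta V}$ at most
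\[
\theta\big(2Bk\iota_{k+1}-\tfrac12d_k\iota_k\big)\leq-\tfrac14\theta d_k\iota_k.
\]
Otherwise the part contains a pair competing with strength $A$, and it contributes at most $\theta(2Bk-\frac12\iota\max\{d_k,A\})$. Since $d_k/k\to\infty$, this is at most $-\frac14\theta\iota d_k$ for all $k$ once $A$ is large. As $d_k\geq k$, we may take $c_3=\iota/4$.
\end{proof}

\subsection{The renewal equation}

For a cell $(k,z)$ and $a=1,2,3,4$, let $\Lambda_a=z+[-a(\ell+1),a(\ell+1)]^d$. By Lemma \ref{crude}, there is $C_4$ such that typically $\gamma_t(\Lambda_4)\leq C_4K$. Let $Y_2$ be any constant so large that this bound implies $\varrho^\pm\leq Y_2$ on $\Lambda_3$. Define
\begin{gather*}
W(ds,x)=i\,\delta_0(ds)+\min\{\varrho^+(s,x),Y_2\}\,ds,\\
u(t,x)=\int_{[0,t]}Z\big(s,t;1+\varrho^-(\cdot,x)\big)\,W(ds,x).
\end{gather*}
Here $Z$ is the deterministic functional of Section 5, evaluated at a random environment. By Lemma \ref{tail}, for every $T$,
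\begin{equation}\label{old}
\text{the times $s<t-T$ contribute at most $Ce^{-T/C_1}$ to $u(t,x)$.}
\end{equation}

\begin{lemma}\label{renew}
For every $\delta>0$, typically $|\varrho^\pm-J^\pm*u|\leq\delta$.
\end{lemma}

\begin{proof}
Let $T$ and $j_0$ be integers, to be chosen at the end independently of $K$. Fix a cell $(k,z)$, and put $t_0=(k-T)_+$ and $I=[t_0,k+1]$.

\emph{Step 1: families.} A founder appearing in $\Lambda_2$ during $I$, together with its descendants by local births, is called a \emph{family}. By \eqref{ker}, each local birth has a well-defined displacement $l\in\Z$. So a family defines a configuration $\xi$ on $\Z$. Its \emph{state} is the pair consisting of $\xi$ and the number of births in it so far, as long as this number is at most $j_0$. After that, its state is $\dagger$. The states form a finite set $\mathcal{E}$, and $\mathsf{e}_0$ denotes the initial one.

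Let $\mathcal{Q}_t(x)$ be the generator on $\mathcal{E}$ given by the $A$-clan with $\lambda=1+\varrho^-(t,x)$. It is affine in $\lambda$, with constant term $O(A)$ and slope independent of $K$. Let $P_t$ be $K^{-1}$ times the sum of $\delta_{(x,\mathsf{e})}$ over all families, where $x$ is the place of the founder and $\mathsf{e}$ is the state at time $t$. For functions $f$ on $X\times\mathcal{E}$, set
\[
\mathcal{M}_t(f)=P_t(f)-\int_{\Lambda_2}\int_{[t_0,t]}f(x,\mathsf{e}_0)\,W(ds,x)\,dx-\int_{t_0}^tP_s(\mathcal{Q}_sf)\,ds.
\]
We measure $\mathcal{M}_t$ in the Hilbert norm of $H^{-d-1}(X)^{\mathcal{E}}$. Dirac measures have bounded norm, and $|\mathcal{M}_t(f)|\leq C\|\mathcal{M}_t\|\,\|f\|_{C^{d+1}(\Lambda_3)}$.

The \emph{remainder} $\gamma'_t$ consists of the living members of the families in state $\dagger$. If $t_0>0$, it also includes the living individuals that were in $\Lambda_2$ at time $t_0$ or descend from those by local births.

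\emph{Step 2: a supermartingale.} Let $n^{(1)}_t$ be the number of births in $\Lambda_3$ during $(t_0,t]$. Let $n^{(2)}_t$ be the number of founders that appear in $\Lambda_3$ during $[t_0,t]$ within distance $K^{-3}$ of another living individual. With $\theta=e^{-c_3(T+1)}$, put
\begin{align*}
\Xi_t={}&K^{1/2}\|\mathcal{M}_t\|^2+K^{-2}n_t^{(1)}+n_t^{(2)}\\
&+\exp\Big(\theta\big[e^{c_3(t-t_0)}V(\gamma'_t)-V(\gamma'_{t_0})-K^{1/2}\big]-(j_0+2)KP_t(\mathbf{1}_\dagger)\Big).
\end{align*}
Let $\tau$ be the first $t\in I$ with $\Xi_t\geq1$ or $\gamma_t(\Lambda_4)>C_4K$, and $\tau=\infty$ if there is none.

Before $\tau$ there are fewer than $K^2$ births in $\Lambda_3$. So lines of local descent there move by $O(K^{-4})$. This has three consequences for large $K$.
\begin{itemize}
\item Every individual in $\Lambda_1$ belongs to a family or to the remainder, and all families and the remainder stay in $\Lambda_3$.
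\item A member of a family does not interact through $a^-_{\rm loc}$ with a non-member. Otherwise, tracing both lines back until one of them reaches a founder, we would find a founder counted by $n^{(2)}$.
\item In a family not in state $\dagger$, the members lie within $j_0K^{-7}$ of their lattice positions. So $a^-_{\rm loc}$ acts between them exactly as $\alpha^-$.
\end{itemize}
For the reference parameters, \eqref{death} now shows that each family jumps with the rates of $\mathcal{Q}_t(x)$, up to $O(1/K)$. There are $O(K)$ living families. Therefore $\mathcal{M}_t$ has jumps of norm $O(1/K)$ at total rate $O(AK)$, and a drift of norm $O(1/K)$. So the first term of $\Xi_t$ has drift $O(AK^{-1/2})$. The second and third have drifts $O(1/K)$ and $O(K^{2-3d})$. The fourth has nonpositive drift by Lemma \ref{lyap}, because a family entering $\dagger$ raises $V$ by at most $j_0+2$.

Passing to other parameters in $\mathcal{O}_K$ changes the rates of the events in $\Lambda_3$ by $O(1/K)$ in total. The jumps of $\Xi$ are bounded up to $\tau$. Hence there are $\epsilon_K\to0$, the same for all cells, such that
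\[
\widehat\Xi_t=\Xi_{t\wedge\tau}+\epsilon_K(k+1-t),\qquad t\in I,
\]
is a nonnegative supermartingale. If $t_0>0$, its initial value is deterministic and $o(1)$. If $t_0=0$, its initial value depends only on the Poisson points in $\Lambda_4$ and has mean $o(1)$. Extend $\widehat\Xi$ by constants outside $I$.

\emph{Step 3: sparseness.} Call the cell \emph{bad} if $\tau<\infty$ and $\Xi_\tau\geq1$. Consider cells whose sets $I\times\Lambda_4$ are pairwise disjoint. Their processes $\widehat\Xi$ have finite variation, no common jumps and independent initial values. So their product is a supermartingale, and the probability that $j$ such cells are all bad is at most $(o(1))^j$. Any finite set of cells contains such a subset of proportional size. Thus the bad cells are sparse. By Lemma \ref{crude}, so are the cells with $\tau<\infty$.

\emph{Step 4: a cell with $\tau=\infty$.} This step is pathwise. Fix $t\in[k,k+1]$ and a function $f$ that is smooth in $x$. Let $f_s$ solve $\partial_sf_s=-\mathcal{Q}_sf_s$ with $f_t=f$. The propagator of this equation is a contraction in the supremum norm, and the $x$-derivatives of $\mathcal{Q}_s$ on $\Lambda_3$ are bounded independently of $K$. So $\|f_s\|_{C^{d+1}(\Lambda_3)}\leq C\|f\|_{C^{d+1}(\Lambda_3)}$. Integration by parts gives
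\begin{align}\label{ibp}
P_t(f)-\int_{\Lambda_2}\int_{[t_0,t]}f_s(x,\mathsf{e}_0)\,W(ds,x)\,dx&=\mathcal{M}_t(f)+\int_{t_0}^t\mathcal{M}_s(\mathcal{Q}_sf_s)\,ds\\
&=O(AK^{-1/4}).\nonumber
\end{align}
The number of individuals ever present in a clan up to age $T+1$ is dominated by the size $\mathcal{Y}$ of a Yule process of rate $\beta+\beta_0$ at time $T+1$. Put $\vartheta=\E[\mathcal{Y};\mathcal{Y}\geq j_0+2]$, which tends to $0$ as $j_0\to\infty$. With $f=\mathbf{1}_\dagger$, \eqref{ibp} gives $(j_0+2)P_t(\mathbf{1}_\dagger)\leq C(T)\vartheta+o(1)$. The last term of $\Xi_t$ is less than $1$, and $\gamma'_{t_0}$ is empty unless $t-t_0\geq T$. Hence
\begin{equation}\label{rem}
c_3|\gamma'_t|/K\leq C_4e^{-c_3T}+C(T)\vartheta+o(1).
\end{equation}

Next let $x_0\in\Delta_z$, and take $f=J^\pm(x_0-x)|\xi|/(3\bar N)$, with $f=0$ at $\dagger$. Up to $o(1)$, $P_t(f)$ is the contribution to $\varrho^\pm(t,x_0)$ of all individuals outside the remainder. As long as there are at most $j_0$ births, the $A$-clan and the ideal clan can be coupled to agree at time $t$ unless another event, or the time $t$ itself, falls within a conflict. This has probability $O(1/A)$. Therefore
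\[
\big|f_s(x,\mathsf{e}_0)-J^\pm(x_0-x)\,Z(s,t;1+\varrho^-(\cdot,x))\big|\leq C\vartheta+o(1).
\]
Together with \eqref{old}, \eqref{ibp} and \eqref{rem}, this yields
\[
|\varrho^\pm-J^\pm*u|(t,x_0)\leq Ce^{-cT}+C(T)\vartheta+o(1),
\]
where $C$ and $c$ do not depend on $T$ or $j_0$, and $C(T)$ does not depend on $j_0$. Choose $T$, and then $j_0$.
\end{proof}

\subsection{Bounding the density}

The bound $Y_2$ depends on $M$ and $\beta$, whereas the approximations of Section 5 need a bound fixed in advance. The long-range competition provides one.

\begin{lemma}\label{level}
For each $G$ there is a number $\mathsf{y}(G)\geq n$, depending only on $G$, $n$ and $J^\pm$, with the following property. Suppose that typically $\varrho^\pm\leq Y$, for some constant $Y$. Suppose also that $Z(s,t;\lambda)\leq g(\int_s^t\lambda)$ for all $\lambda\leq1+Y$, where $g$ is nonincreasing and $[g]\leq G$. Then typically $\varrho^\pm\leq\mathsf{y}(G)$.
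\end{lemma}

\begin{proof}
We use Lemma \ref{renew} with $\delta=1$, and \eqref{old} with $T$ so large that the old times contribute at most $1/(1+Y)$. Suppose that typically $\int_t^{t+1}\varrho^+(s,x)ds\leq y$, where $y\geq n$. Then $W$ gives mass at most $2y$ to unit intervals. For $s\leq t+1$ and any environment,
\[
\int_{\max\{s,t\}}^{t+1}\lambda(t')\,g\Big(\int_s^{t'}\lambda\Big)dt'\leq\int_{(t-s)_+}^\infty g.
\]
Summing over unit intervals of $s$, we find that typically
\begin{equation}\label{two}
u\leq2Gy+1,\qquad\int_t^{t+1}(1+\varrho^-)\,u\,dt'\leq4Gy+1.
\end{equation}
Let $\Delta$ be a cube of a fixed size so small that $J^-\geq c$ on $\Delta-\Delta$. Typically $1+\varrho^-\geq J^-*u\geq c\int_\Delta u$ on $\Delta$. Integrating \eqref{two} over $\Delta$ gives
\[
\int_t^{t+1}\Big(\int_\Delta u\Big)^2dt'\leq C(4Gy+1).
\]
Cover the support of $J^+$ by such cubes and use $\varrho^+\leq1+J^+*u$. It follows that $y$ may be replaced by $n+C\sqrt{4Gy+1}$, where $C$ depends only on $J^\pm$. Starting from $y=n+Y$, finitely many such replacements lead to a value depending only on $G$, $n$ and $J^\pm$. The first bound in \eqref{two} completes the proof.
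\end{proof}

We can now fix $\beta$ as a function of $M$. Put
\[
Y_0=\mathsf{y}\big([C_2e^{-\cdot/C_2}]+1\big),\qquad Y_1=\mathsf{y}\big([C_1e^{-\cdot/C_1}]\big).
\]
Here $Y_0$ does not depend on $M$, and $Y_1$ does not depend on $\beta$. Take $\beta$ as in Proposition \ref{clan} with $Y=1+\max\{Y_0,Y_1\}$, and take $Y_2\geq Y_0$. Lemmas \ref{tail} and \ref{level} improve the typical bound $Y_2$ to $Y_1$. Proposition \ref{clan}(a) and Lemma \ref{level} then show that
\begin{equation}\label{Y0}
\text{typically }\ \varrho^\pm\leq Y_0.
\end{equation}

\subsection{The density of clans}

Let $\hat\varrho^\pm=\min\{\varrho^\pm,Y_0\}$, and define the random function $U$ by
\begin{equation}\label{U}
\partial_tU=\hat\varrho^+-\wD(\hat\varrho^-)\,U,\qquad U(0,x)=i.
\end{equation}
It is continuous and takes values in $[0,3Y_0]$. It is also Lipschitz in $t$, with a constant independent of $M$ and $K$.

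\begin{lemma}\label{dens}
There are $\eps_M\to0$ such that, for each large $M$, typically
\[
|\varrho^\pm-J^\pm*U|\leq\eps_M\qquad\text{for }t\geq1/M.
\]
\end{lemma}

\begin{proof}
In this proof, constants do not depend on $M$, and $o(1)$ is a deterministic quantity tending to zero as $M\to\infty$. Let $\widehat W=i\delta_0+\hat\varrho^+ds$, let $\lambda=1+\hat\varrho^-(\cdot,x)$, and put
\[
\tilde u(t,x)=\int_{[0,t]}S_*(s,t;\lambda)\,\widehat W(ds,x).
\]
By Lemma \ref{chain}(a), $S_*\leq Ce^{-c(t-s)}$, so $\tilde u\leq C$. By Lemma \ref{chain}(b) and Proposition \ref{clan}, $Z-S_*=o(1)$ uniformly in $t-s\geq1/M$, and $\int_0^t|Z-S_*|\,ds=o(1)$. Use \eqref{Y0}, \eqref{old} with a large $T=T(M)$, and Lemma \ref{renew} with $\delta=1/M$. We get that typically
\begin{equation}\label{tu}
\varrho^\pm=J^\pm*\tilde u+o(1)\qquad\text{for }t\geq1/M.
\end{equation}

Lemma \ref{chain}(c) with $\lambda_0=1$ and $\theta=1+Y_0$ gives $1-S_\sigma(t,t';\lambda)\leq C(t'-t)+o(1)$. By the Markov property, $|\tilde u(t',x)-\tilde u(t,x)|\leq C|t'-t|+o(1)$. Hence, by \eqref{tu}, typically $\lambda$ has the same modulus of continuity on $[\max\{1/M,t-M\},t]$.

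On a subinterval $[t',t'+h]$ of the latter, Lemma \ref{chain}(c) now applies with $\lambda_0=\lambda(t')$ and $\theta=1+Ch+o(1)$. For every clique $\sigma$ it gives
\[
S_\sigma(t',t'+h;\lambda)=1-h\wD(\lambda(t')-1)+O(h^2)+o(1).
\]
Multiply over consecutive subintervals, let $M\to\infty$ and then $h\to0$. For bounded $t-s$ we obtain
\[
S_*(s,t;\lambda)=\exp\Big(-\int_s^t\wD(\hat\varrho^-)\Big)+o(1);
\]
the initial interval $[0,1/M]$ affects both sides by $o(1)$. Both $S_*$ and the exponential are at most $Ce^{-c(t-s)}$. By \eqref{U}, the integral of the exponential against $\widehat W$ is $U$. So typically $\tilde u=U+o(1)$, and the lemma follows from \eqref{tu}.
\end{proof}

\begin{proposition}\label{eqn}
For each sufficiently large $M$, typically
\[
U\leq n+1\quad\text{and}\quad|\partial_tU-\mathcal{F}[U]|\leq\delta_1\qquad\text{for }t\geq1/M,
\]
where $\partial_tU$ is the right-hand side of \eqref{U}.
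\end{proposition}

\begin{proof}
Suppose that typically $U\leq y$, where $n+1\leq y\leq3Y_0$. Let $v=J^-*U$. By \eqref{wD2}, \eqref{Y0} and Lemma \ref{dens}, typically for $t\geq1/M$,
\[
\partial_tU\leq\tfrac12(y+v)-D(v)U+2\eps_0y+C\eps_M,\qquad v\leq y,
\]
with $C$ independent of $M$. By (D3) and $\eps_0\leq c_0/8$, for large $M$ the right-hand side is at most $-c_0y/4$ wherever $U\geq(1-c_0/8)y$. So $U$ falls below this level within one unit of time, and cannot cross it upwards. For $t\leq1/M$, $U\leq n+\frac12$ is below this level everywhere. Hence typically $U\leq(1-c_0/8)y$.

After finitely many such steps, typically $U\leq n+1$, and so $\varrho^-\leq n+2$ for $t\geq1/M$. Both bounds in \eqref{wD2} now apply, and
\[
|\partial_tU-\mathcal{F}[U]|\leq2\eps_0(n+1)+C\eps_M\leq\delta_1.\qedhere
\]
\end{proof}

\section{The Phases}

\subsection{The proof of Theorem \ref{T1}}

Fix $M$ so large that, for each $i$, Proposition \ref{eqn} holds, $\eps_M\leq\eta$, and $\underline u\leq U(1/M,\cdot)\leq\overline u$ everywhere. The last condition can be met since $U(1/M,\cdot)=i+O(1/M)$.

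Take $T_0$ and $\Lambda=[-L_0,L_0]^d$ from Lemma \ref{comp}, and put $t_k=1/M+kT_0$. Let $E_K$ consist of those $(k+1,z)$ for which the conclusion of Proposition \ref{eqn} fails somewhere in $[t_k,t_{k+1}]\times(z+\Lambda)$. By Remark \ref{calc}, these sets are sparse. Define
\begin{align*}
\underline G_K&=\{(k,z):U(t_k,\cdot)\geq\underline u-\delta_1\text{ on }\Delta_z\},\\
\overline G_K&=\{(k,z):U(t_k,\cdot)\leq\overline u+\delta_1\text{ on }\Delta_z\}.
\end{align*}
Both contain $\{0\}\times\Z^d$. By Lemma \ref{comp}(a), $\underline G_K$ satisfies the assumption of Proposition \ref{toom} with
\[
A_\pm=\{z\in\Z^d\cap\Lambda:\pm z_2\geq1\}.
\]
By Lemma \ref{comp}(b), so does $\overline G_K$, with $z_1$ in place of $z_2$. Therefore
\[
\sup_{k,z}\PP\big((k,z)\notin\underline G_K\cap\overline G_K\big)\to0\qquad(K\to\infty).
\]

Now Lemma \ref{comp}(c) shows that $|U(t,\cdot)-i|\leq3\eta$ on the support of $J^+$ with probability tending to $1$, uniformly in $t\geq1$. Since $\varrho^+(t,0)=\varkappa^{-1}\gamma_t(J^+)$, Lemma \ref{dens} gives
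\[
\sup_{t\geq1}\PP\big(|\varkappa^{-1}\gamma_t(J^+)-i|>4\eta\big)\to0.
\]
By \eqref{mom}, the second moments of $\varkappa^{-1}\gamma_t(J^+)$ are bounded uniformly in $K$ and $t\geq1$. As $5\eta<\eps$, \eqref{main} holds for all large $K$.

The parameters were chosen arbitrarily in $\mathcal{O}_K$ for each $K$. Hence, for large $K$, \eqref{main} holds on all of $\mathcal{O}_K$ and for every $i\leq n$; otherwise we could select a sequence of parameters violating it. Take $\mathcal{O}=\mathcal{O}_K$. Its center \eqref{ker} has the properties stated in (a). \hfill$\square$

\subsection{The proof of Theorem \ref{T2}}

The functional $\Phi_i(\mu)=\int|\varkappa^{-1}\gamma(J^+)-i|\,\mu(d\gamma)$ is affine, and it is continuous on $\mathcal{I}$ by \eqref{mom}. By Theorem \ref{T1} and Proposition \ref{stat}, its minimum over the compact convex set $\mathcal{I}$ is at most $\eps$. This minimum is attained at an extreme point $\mu_i$. Since $\langle J^+\rangle=1$, the density of $\mu_i$ lies in $[(i-\eps)\varkappa,(i+\eps)\varkappa]$. So the $\mu_i$ are distinct. They are sub-Poissonian by Proposition \ref{stat}.

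Distinct extreme points $\mu,\mu'$ of $\mathcal{I}$ are mutually singular. Indeed, the semigroup and the translations map $\mu\wedge\mu'$ to measures that have the same mass and are dominated by both $\mu$ and $\mu'$. So $\mu\wedge\mu'$ is invariant. If it were nonzero, extremality would make it proportional to both. Finally, for $b=0$ the state $\delta_\varnothing$ is an extreme point different from $\mu_i$, whence $\mu_i(\{\varnothing\})=0$. \hfill$\square$

\section*{Appendix}

Here the parameters are any fixed element of $\mathfrak{P}_\ell$, and Lemma \ref{drift} is used with $K=1$.

\subsection*{Proof of Proposition \ref{proc}}

We use the usual bound on the spread of discrepancies. By \eqref{sup}, for finite $\gamma$ with $\|\gamma\|\leq Y$,
\[
\PP_\gamma\Big(\sup_{t\leq T}\|\gamma_t\|>Y'\Big)\leq\sum_z\exp\big(CT-(Y'-Y)(1+|z|)^{1/3}\big),
\]
which is small for large $Y'$. Take two such configurations that agree on $[-a,a]^d$. Couple the two processes so that they make the same jumps as often as possible, and stop when one of the norms exceeds $Y'$.

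Mark a unit cube when the processes first differ in it. An unmarked cube inside $[-a,a]^d$ can become marked only if there is a marked cube within distance $\ell$, and then at rate at most $Ca^{2/3}$. For a fixed compact set to be reached by time $T$, a chain of $j=\lfloor ca\rfloor$ distinct cubes must be marked in succession. There are at most $C^j$ such chains. Each is marked with probability at most $(CTa^{2/3})^j/j!$. The product tends to zero as $a\to\infty$.

This proves the convergence, uniformly on $\{\|\gamma\|\leq Y\}$ and independently of the choice of cubes. In particular, for bounded local $F$, the function $\E_\gamma F(\gamma_t)$ is a uniform limit of local functions on this set. So the Markov property, translation covariance, the jump rates and the bounds pass to the limit.

Finally, let $\gamma^k\to\gamma$ with bounded norms. Their restrictions to a large cube whose boundary carries no point of $\gamma$ converge as finite configurations. The finite process depends continuously on the initial positions, since the rates are continuous. This gives the last claim. \hfill$\square$

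\subsection*{Proof of Proposition \ref{stat}}

By \eqref{mom}, all stationary states and all laws of $\gamma_t$, $t\geq1$, satisfy
\[
\mu(\|\gamma\|>Y)\leq\sum_z\exp\big(C-Y(1+|z|)^{1/3}\big).
\]
So they form a tight family. By the continuity in Proposition \ref{proc}, the integrals of $\E_\gamma F(\gamma_t)$ converge along weakly convergent sequences of mixtures of such states. The first two claims follow by the Krylov--Bogolyubov argument.

Now consider a stationary process on the whole time axis. Since $m>0$ and the mean density is bounded, every individual alive at time $0$ was born at a finite time. Apply the compensation formula successively to the births of $j$ tagged individuals. This shows that the $j$-th factorial moment measure has the density
\[
k^{(j)}(x_1,\dots,x_j)=\int_{(-\infty,0)^j}\widetilde\E\prod_{l=1}^j\Big[B(x_l,\gamma_{t_l-})\exp\Big(-\int_{t_l}^0E(x_l,\gamma_s)\,ds\Big)\Big]dt_1\cdots dt_j.
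\]
Here $B$ and $E$ are the birth and death rates in \eqref{L}. Under $\widetilde\E$, an individual is inserted at $x_l$ at time $t_l$ and is never removed.

Divide each $\Delta_z$ into $q$ equal cubes, so small that $a^-(x-y)\geq c$ for $x,y$ in the same cube, where $0<c\leq m$. Let $x_l\in\Delta_{z_l}$, let $j_l$ be the number of tagged points in the small cube of $x_l$, and put $s_l=1/(qj_l)$. Then $\sum_ls_lh_{z_l}\leq\sum_zh_z\leq1$, and
\[
B(x_l,\gamma)\leq C\big(1+\gamma(h_{z_l})\big)\leq Cj_l\exp\big(s_l\gamma(h_{z_l})\big).
\]
Apply Lemma \ref{drift} to the untagged population, with $g_l(t)=(t-t_l+1)^2$ on $[t_l-1,t_l]$ and with the $l$-th term frozen after $t_l$. The tagged points cause additional deaths, which only help. They also cause additional births, with density at most $\sum_la^+(x-x_l)$. By $\sum_ls_lh_{z_l}\leq1$, these births raise the integrated drift by at most $Cj$, and the tagged points themselves add at most $j$ to the exponent. Hence
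\[
\widetilde\E\prod_lB(x_l,\gamma_{t_l-})\leq C^j\prod_lj_l.
\]
When $l$ tagged points are present in a small cube, their total death rate is at least $cl^2$. So a cube with $k$ tagged points contributes to the time integral at most $k!\prod_{l\leq k}(cl^2)^{-1}=c^{-k}/k!$. It contributes $k^k\leq e^kk!$ to $\prod_lj_l$. Thus $k^{(j)}\leq C^j$. \hfill$\square$

\end{document}
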